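# The motivic Conner–Floyd equivalence in every rank, and the universal property of MSL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandy proved that $\mathrm{MSL}\wedge\Sigma^{-2,-1}\mathbb P^\infty\simeq\mathrm{MGL}$. Here $\mathbb P^\infty$ is the Thom space $\mathrm{MGL}_1$ of the universal line bundle. We determine $\mathrm{MSL}\wedge\mathrm{MGL}_n$ for every $n$. For odd $n$ the answer is
$$\mathrm{MSL}\wedge\Sigma^{-2n,-n}\mathrm{MGL}_n\simeq \mathrm{MGL}\wedge \mathrm{BSL}_{n+}.$$
This follows from a necessary and sufficient splitting criterion, which also determines $\mathrm{MSL}\wedge\mathrm{BGL}_{n+}$, $\mathrm{MSL}\wedge\mathrm{BSL}_{n+}$ and $\mathrm{MSL}\wedge\mathrm{MSL}$. The splittings hold over every qcqs scheme, with nothing inverted. We deduce that the $\lim^1$ obstructions of Panin and Walter vanish, so that SL-orientations correspond bijectively to homotopy ring maps out of MSL.

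## 1. Introduction

Let $S$ be a quasi-compact quasi-separated (qcqs) scheme. We omit $\Sigma^\infty$ and write
$$T^d=\Sigma^{2d,d},\qquad R=\mathrm{MSL},\qquad C=\mathbf 1/\eta\simeq T^{-1}\mathbb P^2,\qquad W=R\wedge C .$$
Let $\gamma_n$ be the universal bundle on $\mathrm{BGL}_n$, and put
$$X_n=T^{-n}\mathrm{Th}(\gamma_n)=\Sigma^{-2n,-n}\mathrm{MGL}_n.$$
Then $X_1\simeq T^{-1}\mathbb P^\infty$ and $\mathrm{MGL}=\operatorname{colim}X_n$. Let $\mu_n:R\wedge X_n\to \mathrm{MGL}$ be the canonical $R$-linear map.

For a Laurent series $a=\sum a_dt^d\in\mathbb N((t))$ and a spectrum $M$, put
$$a\cdot M=\bigoplus_d (T^dM)^{\oplus a_d}.$$

### 1.1. Previous results

Our starting point is the motivic version of a theorem of Conner and Floyd [CF].

**Nandy's theorem** [N, Theorem 1.1]. *Over a Noetherian scheme of finite Krull dimension, $\mu_1:R\wedge X_1\to\mathrm{MGL}$ is an equivalence.*

The closest further results known to me are the following.

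- Zolotarev [Z] identified $W$ with $c_1$-spherical algebraic cobordism and constructed a cofiber sequence $W\to\mathrm{MGL}\to T^2\mathrm{MGL}$. He announced that it splits at least over some bases. The geometric diagonal and the slices of MSL are computed, away from the characteristic, in [Z] and [NRZ].
- Nandy and Zolotarev [NZ] proved an analogue of Nandy's theorem for metalinear cobordism. They deduced that $\mathrm{MML}\simeq R\oplus T\,\mathrm{MGL}$ over every qcqs scheme.
- After inverting $\eta$, the SL-oriented (co)homology of classifying spaces is known by work of Ananyevskiy [A1], Bachmann–Hopkins [BHop] and Haution [H1, H2].
- Yang [Y1, Y2] split the Milnor–Witt motives of projective spaces and Grassmannians over a field into twists of the unit and of the cone of $\eta$. His results, and his use of $\mathrm{Sq}^2$-cohomology, suggested the form of the splittings below.
- Panin and Walter [PW1, Theorem 5.9] showed that every normalized SL-orientation of a ring spectrum $E$ comes from a map $\mathrm{MSL}\to E$. They obtained uniqueness and multiplicativity only modulo $\lim^1$ groups. Such obstructions are still described as potentially nontrivial in [NZ, §3].

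### 1.2. New results

Put
$$P_n=\prod_{i=2}^n\frac1{1-t^i},\qquad Q_m=\prod_{i=1}^m\frac1{1-t^{4i}},$$
allowing $n=\infty$ and $m=\infty$.

**Theorem A.** *Let $S$ be qcqs, $n\ge1$ and $m=\lfloor n/2\rfloor$. There are the following equivalences of MSL-modules in $\mathrm{SH}(S)$.*

1. *For odd $n$,*
$$R\wedge X_n\simeq \mathrm{MGL}\wedge\mathrm{BSL}_{n+}\simeq P_n\cdot\mathrm{MGL}.$$
*The first equivalence can be chosen so that its composite with the projection to $\mathrm{MGL}$ is $\mu_n$.*
2. *For even $n$,*
$$R\wedge X_n\simeq t^nQ_m\cdot R\ \oplus\ \bigl(P_n-(1-t)t^nQ_m\bigr)\cdot\mathrm{MGL}.$$
3. *For all $n$,*
$$R\wedge\mathrm{BGL}_{n+}\simeq Q_m\cdot R\ \oplus\ \bigl(P_n-(1-t)Q_m\bigr)\cdot\mathrm{MGL}.$$
4. *With $q=Q_m$ for odd $n$ and $q=(1+t^n)Q_m$ for even $n$,*
$$R\wedge\mathrm{BSL}_{n+}\simeq q\cdot R\ \oplus\ \frac{P_n-q}{1+t}\cdot W.$$
5. *Finally,*
$$\mathrm{MGL}\simeq\bigoplus_{i\ge0}T^{2i}W,\qquad R\wedge R\simeq Q_\infty\cdot R\ \oplus\ \frac{P_\infty-Q_\infty}{1+t}\cdot W .$$

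Nandy's theorem is the case $n=1$ of (1). The case $n=2$ reads
$$R\wedge X_2\simeq\bigoplus_{j\ge0}T^{4j}\bigl(\mathrm{MGL}\oplus T^2R\oplus T^3\mathrm{MGL}\bigr).$$
The parity condition in (1) is necessary when $S\neq\emptyset$. Indeed, $\eta$ vanishes in MGL, whereas $R[\eta^{-1}]\ne0$ over every field [BH, Example 16.35].

Theorem A comes from a general criterion. Call $X\in\mathrm{SH}(\mathbb Z)$ **pure** if

- its pullback to each prime field is bounded below for the homotopy $t$-structure, and
- $\mathrm{MGL}\wedge X\simeq h_X\cdot\mathrm{MGL}$ as MGL-modules, for some $h_X\in\mathbb N((t))$.

The complex realization $X(\mathbb C)$ then has free cohomology concentrated in even degrees. Hence $\mathrm{Sq}^2\mathrm{Sq}^2=\mathrm{Sq}^3\mathrm{Sq}^1=0$ on $H^*(X(\mathbb C);\mathbb F_2)$. Let $\mathcal H(X)=\ker\mathrm{Sq}^2/\operatorname{im}\mathrm{Sq}^2$.

**Theorem B.** *Let $X$ be pure.*

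1. *Let $q\in\mathbb N((t))$. There is an $R$-linear equivalence $R\wedge X\simeq q\cdot R\oplus w\cdot W$ for some $w\in\mathbb N((t))$ if and only if there is an $R$-linear map $f:R\wedge X\to q\cdot R$ such that*
   - *(a) $f[\eta^{-1}]$ is an equivalence, and*
   - *(b) the mod 2 Betti classes of the components of $f$ form a basis of $\mathcal H(X)$.*

   *In that case $w=(h_X-q)/(1+t)$.*
2. *Let $Y$ be pure. Then $R\wedge X\simeq\mathrm{MGL}\wedge Y$ as $R$-modules if and only if*
$$(R\wedge X)[\eta^{-1}]=0,\qquad \mathcal H(X)=0,\qquad (1-t)h_X=h_Y .$$

A map is *phantom* if its composite with every map from a compact object is zero. The splitting of $R\wedge R$ has the following consequence.

**Theorem C.** *Let $E$ be a homotopy commutative ring spectrum over $S$.*

1. *Suppose that $S$ is qcqs and that $E$ admits a unit-preserving map from MSL. Then every phantom map $\mathrm{MSL}^{\wedge j}\to\Sigma^{a,b}E$ or $\mathrm{MML}^{\wedge j}\to\Sigma^{a,b}E$ is zero.*
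2. *Adopt the conventions of [PW1, §5]: $S$ is Noetherian of finite dimension, and the schemes considered have ample families of line bundles. Then pushing forward Thom classes is a bijection*
$$\{\text{homotopy ring maps }\mathrm{MSL}\to E\}\ \cong\ \{\text{normalized SL-orientations of }E\}.$$

Section 5 also gives a projective bundle theorem for MSL.

Nandy's theorem over $\mathbb Z$ is an input to the proofs. The Hopkins–Morel equivalence is not used, which is why no characteristic has to be inverted. The splittings depend on choices and are not claimed to be multiplicative.

## 2. Standard facts

All objects in Theorem A are stable under base change, so **we work over $\mathbb Z$ until Section 5**. Put $K=R[\eta^{-1}]$. For a vector bundle $V$, let $V^\circ$ be the complement of its zero section.

**(F1)** The map $R\to\mathrm{MGL}$ is a map of $E_\infty$-rings. Let $\xi,V$ be vector bundles on a smooth ind-scheme $B$. There is a Gysin cofiber sequence
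$$\mathrm{Th}_{V^\circ}(\xi)\to\mathrm{Th}_B(\xi)\to\mathrm{Th}_B(\xi\oplus V).$$
If $V$ has rank $r$ and trivialized determinant, its Thom class gives an equivalence $R\wedge\mathrm{Th}(\xi\oplus V)\simeq T^rR\wedge\mathrm{Th}(\xi)$. The second map above then becomes cap product with the Euler class $e(V)$. For MGL the same holds for every $V$. See [PW1, §5] and [BH, §16].

**(F2)** The pullback functors from $\mathrm{SH}(\mathbb Z)$ to the prime fields are jointly conservative [BH, Appendix B].

**(F3)** Over a prime field, $R$ and MGL are connective for the homotopy $t$-structure, and $\pi_{0,0}\mathrm{MGL}=\mathbb Z$. In particular $\pi_{2j,j}\mathrm{MGL}=0$ for $j<0$. See [Ho, §3] and [BH, Example 16.35].

**(F4)** We model $\mathrm{BGL}_n$ by the infinite Grassmannian and $\mathrm{BSL}_n$ by $(\det\gamma_n)^\circ$.

- Over $\mathrm{BGL}_n$, both $\gamma_n^\circ$ and $(\gamma_n^\vee)^\circ$ are equivalent to $\mathrm{BGL}_{n-1}$, with $\gamma_n$ restricting to $\gamma_{n-1}\oplus\mathcal O$. The same holds for $\mathrm{BSL}_n$ when $n\geq 2$.
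- We have $\mathbb P(\gamma_n)\simeq\mathrm{BGL}_1\times\mathrm{BGL}_{n-1}$, with $\gamma_n$ restricting to $\gamma_1\boxplus\gamma_{n-1}$.

In each case one takes the classifying space of a stabilizer and discards its unipotent radical. These equivalences induce equivalences of Thom spectra [BH, Proposition 16.9 and Remark 16.11].

**(F5)** A symplectic bundle $F$ of rank $2n$ has Borel classes $b_j(F)\in R^{4j,2j}$ [PW1, PW2]. They are natural and satisfy the Whitney formula. For $j>0$ they vanish on trivial bundles. Moreover $b_j(F)=0$ for $j>n$, and $b_n(F)=\pm e(F)$. By the symplectic splitting principle, the Betti class of $b_j(F)$ is $\pm c_{2j}(F)$.

For a vector bundle $V$, give $V\oplus V^\vee$ its standard symplectic form and put
$$p_i(V)=b_{2i}(V\oplus V^\vee)\in R^{8i,4i}.$$
Then $p_i(V\oplus\mathcal O)=p_i(V)$, and $p_i(V)=0$ if $2i>\operatorname{rk}V$. The mod 2 Betti class of $p_i(V)$ is $c_{2i}(V)^2$.

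## 3. The splitting criterion

### 3.1. Betti cohomology of $R$-modules

Complex realization $\mathrm{SH}(\mathbb Z)\to\mathrm{SH}(\mathbb Q)\to\mathrm{Sp}$ is symmetric monoidal and preserves colimits. It sends $R$ to MSU and MGL to MU. Let $H$ be the image of the Eilenberg–Mac Lane spectrum $H\mathbb Z$ under its right adjoint. The truncation $\mathrm{MU}\to H\mathbb Z$ makes $H$ an $E_\infty$-algebra over MGL.

For an $R$-module $M$ put
$$A^d(M)=[M,T^dH]_R=[\mathrm{MGL}\wedge_RM,\,T^dH]_{\mathrm{MGL}}.$$
We abbreviate $A^d(R\wedge X)=H^{2d}(X(\mathbb C);\mathbb Z)$ to $A^d(X)$. If $X$ is pure, a choice of equivalence $\mathrm{MGL}\wedge X\simeq a\cdot\mathrm{MGL}$ identifies $A^d(X)$ with $\mathbb Z^{a_d}$.

If $X,Y$ are pure and $f:R\wedge X\to R\wedge Y$ is $R$-linear, then
$$f^*\text{ commutes with }\mathrm{Sq}^2\text{ modulo }2. \tag{3.1}$$
Indeed, $f^*y$ is the pullback of $u\times y$ along $X(\mathbb C)\to\mathrm{MSU}\wedge Y(\mathbb C)$, where $u$ is the Thom class. Since $H^1(\mathrm{MSU};\mathbb F_2)=H^2(\mathrm{MSU};\mathbb F_2)=0$, the Cartan formula gives $\mathrm{Sq}^2(u\times y)=u\times\mathrm{Sq}^2y$.

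**Lemma 3.1.** *Let $X,Y$ be pure and let $f:R\wedge X\to R\wedge Y$ be $R$-linear. If $A^*(f)$ is bijective and $f[\eta^{-1}]$ is an equivalence, then $f$ is an equivalence.*

*Proof.* We have $h_X=h_Y$, so $g=\mathrm{MGL}\wedge_Rf$ is an endomorphism of $h_X\cdot\mathrm{MGL}$. The summands are compact MGL-modules, so $g$ is given by a matrix. An entry from $T^d\mathrm{MGL}$ to $T^e\mathrm{MGL}$ lies in $\pi_{2(d-e),d-e}\mathrm{MGL}$.

Pull back to a prime field $k$. By (F3), the entries with $e>d$ vanish and those with $e=d$ become integers.

These integers do not depend on $k$. For $v\in\pi_{0,0}\mathrm{MGL}_{\mathbb Z}$, the integer $v_k$ equals the image of $v$ in $K_0(\mathbb Z)=\mathbb Z$ under the orientation $\mathrm{MGL}\to\mathrm{KGL}$, because $K_0(\mathbb Z)\to K_0(k)$ is an isomorphism.

Taking $k=\mathbb Q$ shows that the diagonal blocks are the transposes of the matrices of $A^d(f)$. They are therefore invertible for every $k$. So $g_k$ restricts to an automorphism of each finite sum $\bigoplus_{d\le d_0}$, and $g_k$ is an equivalence.

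Let $N$ be the cofiber of $f$, and put $M=(C\wedge N)_k$. Then $M$ is bounded below, and Nandy's theorem gives
$$X_1\wedge M\simeq\mathrm{MGL}\wedge_RM=0.$$
Suppose that $M\neq0$, and let $\pi$ be its lowest nonzero homotopy module. The cofiber of $C\to X_1$ has cells $T^d$ with $d\ge2$, so it is 2-connective. Hence the homotopy module of $X_1\wedge M$ in the same degree is $\pi/\eta\pi$, and so $\pi=\eta\pi$. But $\eta^2$ kills the homotopy sheaves of $(C\wedge N)_k$, by the long exact sequence of the cone. Thus $\pi=0$, a contradiction.

By (F2), $C\wedge N=0$. Therefore $N\simeq N[\eta^{-1}]=0$. ∎

### 3.2. Maps to $W$

The spectra $C$ and $X_1$ are pure by the projective bundle theorem for MGL. We identify $\mathrm{MGL}$ with $R\wedge X_1$ by $\mu_1$. Let $\iota:W\to\mathrm{MGL}$ be induced by $\mathbb P^2\subset\mathbb P^\infty$.

**Lemma 3.2.** *The map $\iota$ has an $R$-linear retraction $\rho$.*

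*Proof.* On $\mathbb P^\infty\times\mathbb P^2$ consider the bundle
$$\mathcal O(1,0)\oplus\mathcal O(0,1)\oplus\mathcal O(-1,-1).$$
Its determinant is trivial, so it has an Euler class in $R^{6,3}$. The Betti class of this Euler class is $-(x^2y+xy^2)$, where $x,y$ are the hyperplane classes. Restricting to the stable summand $\mathbb P^\infty\wedge\mathbb P^2$ gives a map $X_1\wedge C\to TR$.

Dualizing the cofiber sequence that defines $C$ gives $C^\vee\simeq T^{-1}C$. By adjunction and $R$-linear extension we obtain
$$\rho':R\wedge X_1\to R\wedge TC^\vee\simeq W.$$
The map $A^*(\rho')$ is slant product with $-(x^2y+xy^2)$. It sends the basis dual to $y,y^2$ to $-x^2,-x$, and these restrict to a basis of $A^*(C)$.

So $A^*(\rho'\iota)$ is bijective. Since $W[\eta^{-1}]=0$, Lemma 3.1 shows that $\rho'\iota$ is an equivalence. Put $\rho=(\rho'\iota)^{-1}\rho'$. ∎

Let $\omega_0\in A^0(\mathrm{MGL})\cong\mathbb Z$ be the generator given by $\mathrm{MGL}\to H$. Let $\omega_1\in A^1(\mathrm{MGL})\cong\mathbb Z$ be the generator corresponding to $x^2$. Then $\mathrm{Sq}^2\omega_0\equiv\omega_1$ modulo 2. We use the same names for their restrictions to $W$. These form a basis of $A^*(W)$, and $\rho^*\omega_i=\omega_i$.

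The next lemma says that (3.1) is the only constraint on maps to $W$.

**Lemma 3.3.** *Let $X$ be pure. Let $x_j\in A^{d_j}(X)$ and $y_j\in A^{d_j+1}(X)$ satisfy $y_j\equiv\mathrm{Sq}^2x_j$ modulo 2, with finitely many indices $j$ in each degree. Then there is an $R$-linear map*
$$g:R\wedge X\to\bigoplus_jT^{d_j}W$$
*whose $j$-th component pulls $(\omega_0,\omega_1)$ back to $(x_j,y_j)$.*

*Proof.* The Segre map $\mathbb P^1\times\mathbb P^1\to\mathbb P^\infty$ pulls the square of the hyperplane class back to twice a generator. Restricting it to the stable summand $\mathbb P^1\wedge\mathbb P^1$ gives a map $T\mathbf 1\to X_1\to\mathrm{MGL}$. Let $\theta:T\,\mathrm{MGL}\to\mathrm{MGL}$ be its MGL-linear extension. After a choice of sign,
$$\theta^*\omega_0=0,\qquad\theta^*\omega_1=2\omega_0 .$$

Fix an equivalence $\mathrm{MGL}\wedge X\simeq\bigoplus_dF_d$ with $F_d=(T^d\mathrm{MGL})^{a_d}$. An element $x\in A^d(X)=\mathbb Z^{a_d}$, viewed as a row vector, defines a map $F_d\to T^d\mathrm{MGL}$. Let $g_x$ be the composite
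$$R\wedge X\to\mathrm{MGL}\wedge X\to F_d\to T^d\mathrm{MGL}.$$
Then $g_x^*\omega_0=x$. By (3.1), $g_x^*\omega_1\equiv\mathrm{Sq}^2x$ modulo 2.

Hence $y_j-g_{x_j}^*\omega_1=2z_j$ for some $z_j\in A^{d_j+1}(X)$. The map
$$\rho\circ(g_{x_j}+\theta g_{z_j}):R\wedge X\to T^{d_j}W$$
pulls $(\omega_0,\omega_1)$ back to $(x_j,y_j)$.

This map factors through $F_{d_j}\oplus F_{d_j+1}$. Each $F_d$ is therefore used by only finitely many $j$. So these maps assemble to a map $\bigoplus_dF_d\to\bigoplus_jT^{d_j}W$, which gives $g$. ∎

### 3.3. Proof of Theorem B

**Part (1).** Given a splitting, let $f$ be the projection to $q\cdot R$. It satisfies (a) because $W[\eta^{-1}]=0$. It satisfies (b) by (3.1), because $\mathcal H(C)=0$.

Conversely, let $f$ satisfy (a) and (b). Let $\alpha_i\in A^{e_i}(X)$ be the Betti classes of its components. Choose homogeneous $\bar x_j\in A^*(X)/2$, of degrees $d_j$, such that the $\mathrm{Sq}^2\bar x_j$ form a basis of $\operatorname{im}\mathrm{Sq}^2$. By (b), the elements
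$$\bar\alpha_i,\qquad \bar x_j,\qquad \mathrm{Sq}^2\bar x_j$$
form a basis of $A^*(X)/2$.

The map $\mathrm{GL}_r(\mathbb Z)\to\mathrm{GL}_r(\mathbb F_2)$ is surjective, since its target is generated by elementary matrices. So this basis lifts, degree by degree, to a $\mathbb Z$-basis $\alpha_i',x_j,y_j$ of $A^*(X)$.

Apply Lemma 3.3 to the pairs $(0,\alpha_i'-\alpha_i)$. Compose the resulting map $R\wedge X\to\bigoplus_i T^{e_i-1}W$ with the pinch maps $T^{e_i-1}W\to T^{e_i}R$, with signs chosen so that the generator pulls back to $\omega_1$. Add this composite to $f$. The components of the resulting map $f'$ have Betti classes $\alpha_i'$, and $f'[\eta^{-1}]=f[\eta^{-1}]$.

Apply Lemma 3.3 to the pairs $(x_j,y_j)$ to get $g$, and put $w=\sum_jt^{d_j}$. The map
$$(f',g):R\wedge X\to q\cdot R\oplus w\cdot W=R\wedge(q\cdot\mathbf 1\oplus w\cdot C)$$
is bijective on $A^*$ and is an equivalence after inverting $\eta$. By Lemma 3.1 it is an equivalence. Counting ranks gives $h_X=q+(1+t)w$.

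**Part (2).** We have $(R\wedge X_1)[\eta^{-1}]=\mathrm{MGL}[\eta^{-1}]=0$. Also $\mathcal H(X_1)=0$, since $\mathrm{Sq}^2x^i=ix^{i+1}$. Part (1) with $q=0$ gives
$$\mathrm{MGL}\simeq\frac1{1-t^2}\cdot W. \tag{3.2}$$
Consequently $\mathrm{MGL}\wedge Y\simeq\frac{h_Y}{1-t^2}\cdot W$. Now apply part (1) to $X$ with $q=0$. ∎

## 4. Classifying spaces

We now check the hypotheses of Theorem B for the spectra in Theorem A.

### 4.1. Coordinates and purity

Let $B=\operatorname{colim}B_N$ be one of $\mathrm{BGL}_n$, $\mathrm{BSL}_n$, $\mathrm{BSL}$, written as a sequential colimit of its finite-dimensional smooth models. Let $E$ be MGL, $R$ or $K$. Let $z_1,z_2,\dots$ be a list of distinct classes $c_i$ if $E=\mathrm{MGL}$, or of distinct classes $p_i$ otherwise, with $i>0$. We use these classes only through their restrictions to the $B_N$.

On $B_N$ only finitely many $z_i$ are nonzero. They all vanish on the members of a finite open cover trivializing the tautological bundle, so all sufficiently long products vanish. Thus only finitely many monomials $z^\alpha$ are nonzero on $B_N$.

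The monomials therefore define compatible maps $B_{N+}\to\bigoplus_\alpha T^{|z^\alpha|}E$, where $|z^\alpha|$ is the weight. By the Milnor sequence these extend to $B_+$, and hence to an $E$-linear map
$$\Phi:E\wedge B_+\to\bigoplus_\alpha T^{|z^\alpha|}E .$$
On maps $v$ out of compact objects, $\Phi$ does not depend on the extension. It is given by $\Phi(v)=(\epsilon(z^\alpha\cap v))_\alpha$, where $\epsilon$ is induced by $B\to\operatorname{Spec}\mathbb Z$. We call the $z_i$ **$E$-coordinates** on $B$ if $\Phi$ is an equivalence.

**Lemma 4.1.** *Suppose that a map $B'\to B$ fits into a cofiber sequence*
$$E\wedge B'_+\to E\wedge B_+\xrightarrow{\ \pm z_r\cap\ }T^{|z_r|}E\wedge B_+ .$$
*If $z_1,\dots,z_{r-1}$ restrict to $E$-coordinates on $B'$, then $z_1,\dots,z_r$ are $E$-coordinates on $B$.*

*Proof.* Fix a compact spectrum $D$, and apply $\bigoplus_{a,b}[\Sigma^{a,b}D,-]$ to the maps $\Phi$ for $B'$ and $B$. This gives homomorphisms $\Phi':G'\to F'$ and $\Phi:G\to F$, with $\Phi'$ bijective.

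The map $\Phi$ intertwines $z=z_r\cap-$ with the shift $s$ of $F$ in the last exponent. The shift is surjective with kernel $F'$. The composite $G'\to G\to F$ is $\Phi'$ followed by the inclusion $F'\subset F$. So $G'\to G$ is injective, and the long exact sequence shows that $z$ is surjective with kernel $G'$.

Compare the exact sequence
$$0\to\ker z\to\ker z^{j+1}\xrightarrow{z}\ker z^j\to0$$
with its analogue for $s$. By induction, $\Phi:\ker z^j\to\ker s^j$ is bijective for all $j$. These kernels exhaust $G$ and $F$, because $D$ is compact and $z_r$ is nilpotent on each $B_N$. Compact objects generate $\mathrm{SH}(\mathbb Z)$, so $\Phi$ is an equivalence. ∎

By (F1), (F4) and induction on $n$, the classes $c_1,\dots,c_n$ are MGL-coordinates on $\mathrm{BGL}_n$, and $c_2,\dots,c_n$ are MGL-coordinates on $\mathrm{BSL}_n$. Passing to the colimit, $c_2,c_3,\dots$ are MGL-coordinates on $\mathrm{BSL}$.

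Suspension spectra are connective over a field. Using the Thom isomorphism for $X_n$, we conclude that the following spectra are pure, with
$$h_{\mathrm{BGL}_{n+}}=h_{X_n}=\frac{P_n}{1-t},\qquad h_{\mathrm{BSL}_{n+}}=P_n,\qquad h_{\mathrm{BSL}_+}=P_\infty. \tag{4.1}$$

### 4.2. The $\mathrm{Sq}^2$-cohomology

Let $U\in A^0(X_n)$ be the Thom class. Let $\bar p^{\,\alpha}$ run through the monomials in $c_2^2,c_4^2,\dots,c_{2m}^2$, where $m=\lfloor n/2\rfloor$, and $m=\infty$ for BSL.

**Lemma 4.2.** *The following table gives a basis of $\mathcal H(X)$ and its generating series $q$.*

| $X$ | basis of $\mathcal H(X)$ | $q$ |
|---|---|---|
| $X_n$, $n$ odd | empty | $0$ |
| $X_n$, $n$ even | $Uc_n\bar p^{\,\alpha}$ | $t^nQ_m$ |
| $\mathrm{BGL}_{n+}$ | $\bar p^{\,\alpha}$ | $Q_m$ |
| $\mathrm{BSL}_{n+}$, $n$ odd | $\bar p^{\,\alpha}$ | $Q_m$ |
| $\mathrm{BSL}_{n+}$, $n$ even | $\bar p^{\,\alpha},\ c_n\bar p^{\,\alpha}$ | $(1+t^n)Q_m$ |
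| $\mathrm{BSL}_+$ | $\bar p^{\,\alpha}$ | $Q_\infty$ |

*Proof.* Here $\mathrm{Sq}^2$ is a derivation, and
$$\mathrm{Sq}^2c_i=c_1c_i+(i-1)c_{i+1},\qquad \mathrm{Sq}^2U=c_1U.$$
For $2\le 2i<n$, replace the polynomial generator $c_{2i+1}$ by $c'_{2i+1}=\mathrm{Sq}^2c_{2i}$. The complex is then a tensor product of the complexes $\mathbb F_2[c_{2i},c'_{2i+1}]$ and one remaining factor. The cohomology of $\mathbb F_2[c_{2i},c'_{2i+1}]$ is $\mathbb F_2[c_{2i}^2]$.

To describe the remaining factor, put $\varepsilon=0$ for $\mathrm{BGL}_{n+}$ and $\varepsilon=1$ for $X_n$.

- For odd $n$, it has basis $c_1^aU^\varepsilon$, and $\mathrm{Sq}^2$ multiplies this element by $(a+\varepsilon)c_1$. Its cohomology is $\mathbb F_2\cdot1$ if $\varepsilon=0$, and zero if $\varepsilon=1$.
- For even $n$, it has basis $c_1^ac_n^bU^\varepsilon$, and $\mathrm{Sq}^2$ multiplies this element by $(a+b+\varepsilon)c_1$. Its cohomology has basis $c_n^bU^\varepsilon$ with $b\equiv\varepsilon$ modulo 2.

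In the special linear cases $c_1=0$. The remaining factor is $\mathbb F_2[c_n]$ with zero differential when $n$ is even. It is $\mathbb F_2$ when $n$ is odd or infinite. The Künneth formula gives the table. ∎

### 4.3. The $\eta$-periodic part

The $\eta$-periodic answers below are known [A1, BHop, H1, H2]. We give proofs because we need maps defined over $\mathbb Z$ before $\eta$ is inverted.

**Lemma 4.3.** *We have $K\wedge\mathbb P^{2m}=0$, where $\mathbb P^{2m}$ is pointed at a point. Moreover $K\wedge X_n=0$ for odd $n$.*

*Proof.* For a line bundle $L$ on $B$, we have $L^\circ\cong(L^\vee)^\circ$ over $B$. Hence $\mathrm{Th}(L)\simeq\mathrm{Th}(L^\vee)$ in $\mathrm{SH}(B)$. This observation is due to Röndigs and Ananyevskiy; see [A2, Lemma 4.1]. Together with homotopy purity it gives
$$\mathbb P^{2m}/\mathbb P^{2m-2}\simeq\mathrm{Th}_{\mathbb P^1}\bigl(\mathcal O(1)^{\oplus (2m-1)}\bigr)\simeq\mathrm{Th}_{\mathbb P^1}\bigl(\mathcal O(1)\oplus(\mathcal O(1)\oplus\mathcal O(-1))^{\oplus (m-1)}\bigr).$$
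By (F1), smashing this with $R$ gives $T^{2m-2}R\wedge\mathbb P^2=T^{2m-1}W$. By induction $K\wedge\mathbb P^{2m}=0$, and in the colimit $K\wedge X_1=0$.

Let $V$ be a bundle of odd rank on a smooth scheme $B$. The map $K\wedge\mathbb P(V)_+\to K$ is an equivalence in $\mathrm{SH}(B)$, since it is one Zariski locally. Smash it with $\mathrm{Th}(V)$ and pass to the universal case. By (F4),
$$K\wedge X_n\simeq K\wedge X_1\wedge X_{n-1}=0$$
for odd $n$. ∎

**Proposition 4.4.** *For every row of the table there is an $R$-linear map $f:R\wedge X\to q\cdot R$ such that $f[\eta^{-1}]$ is an equivalence and the mod 2 Betti classes of its components are the listed basis.*

*Proof.* **The case $X_n$, $n$ odd.** This is Lemma 4.3.

**The case $\mathrm{BGL}_n$.** Let $f$ be the map $\Phi$ for $E=R$ and the classes $p_1,\dots,p_m$. Its Betti classes are correct by (F5). We show by induction on $n$, starting from $n=0$, that these classes are $K$-coordinates.

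For odd $n$, the cofiber of $\mathrm{BGL}_{n-1,+}\to\mathrm{BGL}_{n+}$ is $\mathrm{Th}(\gamma_n)$. It is $K$-acyclic by Lemma 4.3, so the claim follows from the case $n-1$.

For $n=2m$, consider the maps
$$\mathrm{BGL}_{n+}\to\mathrm{Th}(\gamma_n)\xrightarrow{\ \zeta\ }\mathrm{Th}(\gamma_n\oplus\gamma_n^\vee).$$
By (F1) and (F4), their fibers are $\mathrm{BGL}_{n-1,+}$ and $T\,\mathrm{Th}(\gamma_{n-1})$. The second is $K$-acyclic, so $K\wedge\zeta$ is an equivalence. Since $e(\gamma_n\oplus\gamma_n^\vee)=\pm p_m$, we obtain a cofiber sequence
$$K\wedge\mathrm{BGL}_{n-1,+}\to K\wedge\mathrm{BGL}_{n+}\xrightarrow{\ \pm p_m\cap\ }T^{2n}K\wedge\mathrm{BGL}_{n+}.$$
Lemma 4.1 completes the induction.

**The case $X_n$, $n$ even.** Let $f$ be the composite
$$R\wedge X_n\xrightarrow{\ \zeta\ }R\wedge T^{-n}\mathrm{Th}(\gamma_n\oplus\gamma_n^\vee)\simeq T^nR\wedge\mathrm{BGL}_{n+}\xrightarrow{\ \Phi\ }t^nQ_m\cdot R .$$
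We have just shown that both arrows become equivalences after inverting $\eta$. The map $\zeta$ pulls the Thom class back to $\pm Uc_n$, so the mod 2 Betti classes are $Uc_n\bar p^{\,\alpha}$.

**The cases $\mathrm{BSL}_n$, $n$ odd, and $\mathrm{BSL}$.** Put $L=\det\gamma_n$. Both $\gamma_n\oplus L^\vee$ and $L^\vee\oplus L$ have trivial determinant. Applying (F1) to $\gamma_n\oplus L^\vee\oplus L$ in these two ways gives, for every $n$,
$$R\wedge T^{-1}\mathrm{Th}(L)\simeq R\wedge X_n. \tag{4.2}$$
On Betti cohomology this equivalence is linear over $\mathbb Z[c_1,\dots,c_n]$ and matches the Thom classes up to sign.

The cofiber of $\mathrm{BSL}_{n+}\to\mathrm{BGL}_{n+}$ is $\mathrm{Th}(L)$. For odd $n$ it is $K$-acyclic by (4.2). So $p_1,\dots,p_m$ are $K$-coordinates on $\mathrm{BSL}_{2m+1}$. In the colimit, $p_1,p_2,\dots$ are $K$-coordinates on BSL. In both cases take $f=\Phi$ with $E=R$.

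**The case $\mathrm{BSL}_n$, $n$ even.** For any line bundle $L$ on a smooth scheme $B$, define a map
$$\sigma:L^\circ_+\to \mathbf 1\oplus T^{-1}\mathrm{Th}(L)\qquad\text{in }\mathrm{SH}(B).$$
Its first component is the projection. Its second component is $L^\circ_+\simeq T^{-1}\mathrm{Th}_{L^\circ}(L)\to T^{-1}\mathrm{Th}(L)$, using the tautological trivialization of $L$ on $L^\circ$.

If $L$ is trivial, the two components of $T\sigma$ are the projection and the scaling action
$$\mathbb G_{m+}\wedge\mathrm{Th}(\mathcal O)\to\mathrm{Th}(\mathcal O).$$
Up to the sign of one component, this is the Mayer–Vietoris map for $\mathrm{Th}_{\mathbb P^1}(\mathcal O(1))\simeq\mathbb P^2$ and the standard cover of $\mathbb P^1$. So the cofiber of $\sigma$ is $C$. It follows that for every $L$ the map $\sigma[\eta^{-1}]$ is an equivalence, since it is one Zariski locally.

Apply this to $L=\det\gamma_n$ on the finite Grassmannians, pass to the colimit, and use (4.2). We obtain a map
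$$R\wedge\mathrm{BSL}_{n+}\to (R\wedge\mathrm{BGL}_{n+})\oplus (R\wedge X_n)$$
which is an equivalence after inverting $\eta$. It pulls $Uc$ back to $\pm c$ for every polynomial $c$ in the Chern classes. Compose it with the two maps already constructed. The resulting mod 2 Betti classes are $\bar p^{\,\alpha}$ and $c_n\bar p^{\,\alpha}$. ∎

### 4.4. Proof of Theorem A

By (4.1), Lemma 4.2 and Proposition 4.4, Theorem B(1) applies to every row of the table. It gives
$$R\wedge X\simeq q\cdot R\oplus\frac{h_X-q}{1+t}\cdot W .$$
This proves (4). It also proves (5), using (3.2) and the Thom isomorphism $R\wedge R\simeq R\wedge\mathrm{BSL}_+$.

For $X=X_n$ or $X=\mathrm{BGL}_{n+}$ we have
$$\frac{h_X-q}{1+t}=\frac{P_n-(1-t)q}{1-t^2}.$$
The series $P_n$ counts all monomials in $c_2,\dots,c_n$, and $q$ counts a subset of them. So the numerator $(P_n-q)+tq$ has nonnegative coefficients. By (3.2), the $W$-summands assemble into $(P_n-(1-t)q)\cdot\mathrm{MGL}$. This proves (2), (3) and the existence of the equivalences in (1).

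It remains to arrange compatibility with $\mu_n$ for odd $n$. Let $X'$ be the cofiber of $X_1\to X_n$. The map $\mu_n$ restricts to the equivalence $\mu_1$, so
$$(\mu_n,\mathrm{pr}):R\wedge X_n\to\mathrm{MGL}\oplus (R\wedge X')$$
is an equivalence.

In Chern coordinates, $\mathrm{MGL}\wedge X_1\to\mathrm{MGL}\wedge X_n$ is the inclusion of the summands indexed by the powers of $c_1$. Hence $X'$ is pure, with $h_{X'}=(P_n-1)/(1-t)$. Both $K\wedge X'$ and $\mathcal H(X')$ vanish, because they vanish for $X_1$ and $X_n$.

The pointed space $\mathrm{BSL}_n$ is pure with series $P_n-1$. So Theorem B(2) gives $R\wedge X'\simeq\mathrm{MGL}\wedge\mathrm{BSL}_n$, which is the required compatibility.

Base change from $\mathbb Z$ to $S$ finishes the proof. ∎

## 5. Projective bundles

From now on $S$ is any qcqs scheme. The same method gives a finite, fiberwise form of Nandy's theorem. For the Milnor–Witt analogue, see [Y1].

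**Corollary 5.1.** *Let $V$ be a vector bundle on $S$. There are equivalences of $R$-modules*
$$R\wedge T^{-1}\mathrm{Th}_{\mathbb P(V)}(\mathcal O(1))\simeq\bigoplus_{i=0}^{m-1}T^{2i}W\qquad\text{if }\operatorname{rk}V=2m,$$
$$R\wedge\mathbb P(V)_+\simeq R\oplus\bigoplus_{i=0}^{m-1}T^{2i+1}W\qquad\text{if }\operatorname{rk}V=2m+1.$$

*Proof.* The line bundle $\mathcal O(1)$ gives maps
$$T^{-1}\mathrm{Th}_{\mathbb P(V)}(\mathcal O(1))\to X_1,\qquad \mathbb P(V)_+\to\mathrm{BGL}_{1+}\simeq\mathbf 1\oplus TX_1 .$$
Smash with $R$, and compose with the projection $R\wedge X_1\to\bigoplus_{i<m}T^{2i}W$ given by (3.2).

Whether the resulting maps are equivalences is a Zariski local question on $S$. So we may assume that $V$ is trivial, and then that $S=\operatorname{Spec}\mathbb Z$. The sources are now free $R$-modules on pure spectra, and the maps are bijective on $A^*$. They are equivalences after inverting $\eta$ by Lemma 4.3, since $\mathrm{Th}_{\mathbb P^{2m-1}}(\mathcal O(1))\simeq\mathbb P^{2m}$. Lemma 3.1 applies. ∎

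These splittings compute cohomology in any MSL-module $E$. If $R\wedge X\simeq q\cdot R\oplus w\cdot W$, then the equivalence $C^\vee\simeq T^{-1}C$ gives
$$E^{a,b}(X)\cong\prod_dE^{a-2d,\,b-d}(S)^{q_d}\times\prod_d(E/\eta)^{a-2d-2,\,b-d-1}(S)^{w_d}.$$

## 6. Proof of Theorem C

**Part (1).** Let $\mathcal C$ be the class of spectra $M$ such that $R\wedge M$ is a direct sum of compact $R$-modules. It contains the compact spectra. It is closed under direct sums and smash products, since compact $R$-modules are closed under $\wedge_R$.

By Theorem A(5), $\mathcal C$ contains $R$, hence also $W$ and MGL. By [NZ, Theorem A], $\mathrm{MML}\simeq R\oplus T\,\mathrm{MGL}$, so $\mathcal C$ contains MML. It therefore contains all smash powers of MSL and MML, and all their shifts.

Let $M\in\mathcal C$, and let $\psi:M\to E$ be phantom. Write $M$ as a filtered colimit of compact spectra $M_\lambda$. The inclusion of each compact summand of $R\wedge M$ factors through some $R\wedge M_\lambda$. So $R\wedge\psi$ vanishes on each summand, and hence $R\wedge\psi=0$. Thus the composite
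$$M\xrightarrow{\ \psi\ }E\to R\wedge E$$
is zero.

A unit-preserving map $R\to E$ gives a retraction $R\wedge E\to E\wedge E\to E$ of the second arrow. So $\psi=0$. This argument does not require $E$ to be an $R$-module.

**Part (2).** A normalized SL-orientation assigns to each rank $n$ bundle $V$ with trivialized determinant a Thom class $\mathrm{th}^E(V)\in E^{2n,n}(\mathrm{Th}\,V)$. These classes are natural and multiplicative, and the class of the trivial line bundle is the suspension of $1$. We use two results of Panin and Walter [PW1, Theorems 5.5 and 5.9]:

- A homotopy ring map $R\to E$ sends the Thom classes of $R$ to a normalized SL-orientation.
- For every normalized SL-orientation there is a map of spectra $\varphi:R\to E$ with $\varphi(\mathrm{th}^R(V))=\mathrm{th}^E(V)$ for all $V$.

Such a $\varphi$ preserves the unit, by normalization. So part (1) applies to $E$. It remains to show that $\varphi$ is unique and multiplicative.

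Write $R$ as a sequential colimit of the desuspended Thom spaces $M_N$ of tautological bundles on finite special linear Grassmannians. The map $M_N\to R$ is the Thom class. Two choices of $\varphi$ agree on every $M_N$, so their difference is phantom. By part (1) it is zero.

Similarly, $R\wedge R=\operatorname{colim}(M_N\wedge M_N)$. Both families of Thom classes are multiplicative, so the map
$$\varphi\circ\mathrm{mult}_R-\mathrm{mult}_E\circ(\varphi\wedge\varphi):R\wedge R\to E$$
vanishes on every $M_N\wedge M_N$. It is therefore phantom, and zero by part (1). So $\varphi$ is a homotopy ring map. ∎
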